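# Sparse convex-hull approximation from the parallelogram law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blum, Har-Peled and Raichel proved that if the convex hull of a point set can be approximated to relative error $\varepsilon$ by $k$ points, then one can efficiently find $O(k/\varepsilon^{2/3})$ input points that approximate it to relative error $8\varepsilon^{1/3}+\varepsilon$, in any dimension. We give a short, self-contained proof, with explicit constants and a better running time. The algorithm scans the input repeatedly with a decreasing distance threshold. The pigeonhole principle and the parallelogram law show that each scan selects at most $k$ points.

## 1. Introduction

For a finite set $P\subset\mathbb R^d$, let $k(P,\tau)$ be the least size of a set $S\subseteq\operatorname{conv}P$ such that every point of $P$ is within distance $\tau$ of $\operatorname{conv}S$. The set $S$ need not consist of input points. Clearly $k(P,\tau)$ is nonincreasing in $\tau$.

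We write $|\cdot|$ for the Euclidean norm and $d_H$ for Hausdorff distance. Running times are in the real RAM model.

**Theorem 1.** *Let $P\subset\mathbb R^d$ be a set of $n$ points with diameter $\Delta$, let $0<\varepsilon\le1$, and let $k=k(P,\varepsilon\Delta)$. Given only $P$ and $\varepsilon$, one can deterministically compute $U\subseteq P$ with*
$$
d_H(\operatorname{conv}U,\operatorname{conv}P)\le 8\varepsilon^{1/3}\Delta
\qquad\text{and}\qquad
m:=|U|\le 2k/\varepsilon^{2/3},
$$
*in time $O\big(nm(d+m/\varepsilon^2)\big)$.*

For $\varepsilon>1$, a single point suffices.

### Previous results

Blum, Har-Peled and Raichel [1, Section 4] proved this theorem with error $(8\varepsilon^{1/3}+\varepsilon)\Delta$, size $O(k/\varepsilon^{2/3})$ and time $O(nm(d+m/\varepsilon^2+m^2))$. They remark, omitting the details, that the $m^2$ term can be removed. Their normalization is discussed at the end of Section 3.

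Their algorithm repeatedly adds the point farthest from the current hull. Its analysis has four parts:

1. A trigonometric study of a worst-case planar configuration shows that each insertion brings the hull closer to some optimal point.
2. A charging argument gives the size bound with an extra factor $\log(1/\varepsilon)$. This factor is removed by a multiscale argument whose details are omitted.
3. A separate approximate distance routine is analysed, and part 1 is revisited to absorb its errors.
4. An incrementally maintained orthonormal basis and an amortized analysis give the running time.

Later work transfers the theorem to conic hulls [2], applies it to the Lasso [3], and studies streaming and exact planar variants of the problem [4, 5]. I know of no other proof of the theorem.

### What is new

The main contribution is the proof. Lemma 2, a packing lemma, replaces the trigonometry and the charging argument. Its geometry consists of two Cauchy–Schwarz estimates and the parallelogram law.

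No logarithm arises, so none has to be removed. The lemma asks only for a separating direction for each selected point, so the algorithm computes no farthest points, nearest points or bases. The proof uses no result from the literature. It also yields the running time announced in [1], and Section 4 improves this to $O(nm(d+1/\varepsilon^2))$. The exponents $1/3$ and $2/3$ are those of [1].

Several ingredients are borrowed. Using a halfspace to match each selected point to an optimal point comes from [1], as does keeping a running approximation of every input point. The update of that approximation is a Frank–Wolfe/Gilbert step [6, 7]. The pigeonhole argument is modelled on the one for $k$-center [8]. Replacing greedy selection by decreasing thresholds is a standard device; see, for example, [9].

## 2. The packing lemma

The points within distance $r$ of a convex set $C$ form a convex set. Hence:

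> (∗) If every point of $P$ is within distance $r$ of $C$, then so is every point of $\operatorname{conv}P$.

**Lemma 2.** *Let $\operatorname{diam}P\le1$, $0<r\le1$ and $\eta=r^3/64$. Start with a set $U\subseteq P$ such that every point of $P$ is within distance $r$ of $\operatorname{conv}U$. Insert points of $P$ into $U$ one at a time. Suppose that, just before each point $p$ is inserted, there is a unit vector $u$ with*
$$
\langle u,p-z\rangle\ge r-2\eta\qquad\text{for all } z\in U. \tag{1}
$$
*Then at most $k(P,\eta)$ points are inserted.*

**Proof.** Let $S\subseteq \operatorname{conv}P$ attain $k(P,\eta)$, and put $\rho=r-3\eta$.

Consider the insertion of $p$, with vector $u$. Some point of $\operatorname{conv}S$ is within $\eta$ of $p$, so some $o\in S$ satisfies $\langle u,o\rangle\ge\langle u,p\rangle-\eta$. Assign $p$ to $o$. By (1) and linearity, just before the insertion,
$$
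\langle u,p-z\rangle\ge\rho
\quad\text{and}\quad
\langle u,o-z\rangle\ge\rho
\qquad\text{for all }z\in\operatorname{conv}U. \tag{2}
$$

It suffices to show that this assignment is injective. Suppose that a later point, with vector $v$, is assigned to the same $o$. By (∗), the initial hull contains a point $c$ with $|o-c|\le r$. Also $|p-c|\le1$.

Apply (2) to the earlier insertion with $z=c$, and to the later insertion with $z=c$ and $z=p$. By Cauchy–Schwarz,
$$
\begin{aligned}
r\,|u+v|&\ \ge\ \langle u+v,\,o-c\rangle\ \ge\ 2\rho,\\
|u-v|&\ \ge\ \langle u-v,\,p-c\rangle
=\langle u,p-c\rangle+\langle v,o-p\rangle-\langle v,o-c\rangle\ \ge\ 2\rho-r .
\end{aligned}
$$
The first line says that $u$ and $v$ are close, and the second says that they are not. Precisely, put $t=6\eta/r=3r^2/32<1$. Then $|u+v|\ge2-t$ and $|u-v|\ge r(1-t)$, so the parallelogram law gives
$$
4=|u+v|^2+|u-v|^2\ \ge\ (4-4t)+r^2(1-2t)\ \ge\ 4+r^2-6t\ =\ 4+\tfrac7{16}r^2 .
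$$
This is a contradiction. ∎

## 3. The algorithm and the proof of Theorem 1

Assume for now that $\operatorname{diam}P\le1$, and let $0<\delta\le1$ be the target error. The algorithm keeps an approximation $x_p\in\operatorname{conv}U$ of each $p\in P$.

```
choose any p₀ ∈ P;   U ← {p₀};   x_p ← p₀ for all p ∈ P;   r ← 1
while r > δ:                                         (one pass)
    η ← r³/64
    for each p ∈ P:
        while ℓ := |p − x_p| exceeds r − η:
            u ← (p − x_p)/ℓ
            if some z ∈ U has ⟨u, z − x_p⟩ > η:
                x_p ← x_p + ℓη (z − x_p)             (move)
            else:
                U ← U ∪ {p};   x_p ← p               (insert)
    r ← r − η
return U
```

**Proposition 3.** *The algorithm returns $U\subseteq P$ with*
$$
d_H(\operatorname{conv}U,\operatorname{conv}P)\le\delta
\qquad\text{and}\qquad
m=|U|\le 32\,k(P,\delta^3/64)/\delta^2,
$$
*in time $O(nm(d+m/\delta^6))$.*

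**Proof.**

*Error.* We always have $x_p\in\operatorname{conv}U$, since a move takes a convex combination with weight $\ell\eta\in[0,1]$. Whenever the outer loop condition is tested, $|p-x_p|\le r$ for all $p$. This holds initially because $\operatorname{diam}P\le1$, and afterwards by the exit condition of the inner loop. At the end $r\le\delta$, so the error bound follows from (∗) and $U\subseteq P$.

*Size.* Each pass increases $r^{-2}$ by at least $1/32$, because
$$
(r-\eta)^{-2}=r^{-2}\,(1-r^2/64)^{-2}\ge r^{-2}+1/32 .
$$
Every pass starts with $1\le r^{-2}<\delta^{-2}$. So the number $J$ of passes satisfies $J+1\le32/\delta^2$.

Just before $p$ is inserted, every $z\in U$ satisfies
$$
\langle u,p-z\rangle=\ell-\langle u,z-x_p\rangle\ge r-2\eta,
$$
which is (1). By Lemma 2, each pass inserts at most $k(P,\eta)\le k(P,\delta^3/64)$ points. Counting $p_0$ as well, we get $m\le (J+1)\,k(P,\delta^3/64)$, as required.

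*Time.* Since $|z-x_p|\le1$ and $\ell>r-\eta\ge r/2$, a move changes $\ell^2$ to
$$
|\ell u-\ell\eta(z-x_p)|^2\le\ell^2(1-2\eta^2+\eta^2)\le\ell^2-r^2\eta^2/4 .
$$
Before each move, $\ell^2$ lies in the interval $\big((r-\eta)^2,r^2\big]$, whose length is less than $2r\eta$. So in one pass, each $x_p$ makes at most $1+8/(r\eta)=O(\delta^{-4})$ moves. An insertion ends the inner loop. Over all passes, the inner loop is therefore tested $O(\delta^{-6})$ times per point. In particular, the algorithm terminates.

Store each $x_p$ as its list of nonzero convex coefficients over $U$. Compute all $|p|^2$ at the start, and whenever a point enters $U$, compute its inner products with all points of $P$. This costs $O(nmd)$ in total. From these stored products, $\ell$ and all the numbers $\langle u,z-x_p\rangle$, $z\in U$, are obtained by bilinearity in $O(m^2)$ time. Updating $x_p$ costs $O(m)$. The total time is $O(nmd+nm^2/\delta^6)$. ∎

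**Proof of Theorem 1.** If $\Delta=0$ or $\varepsilon>1/64$, any single point of $P$ will do. Otherwise, pick $p_0\in P$ and compute $D=2\max_{p\in P}|p-p_0|$ in $O(nd)$ time. Then $\Delta\le D\le2\Delta$.

Apply Proposition 3 to $P/D$ with $\delta=4\varepsilon^{1/3}$, so that $\delta^3/64=\varepsilon$. In the original scale, the error is at most $\delta D\le8\varepsilon^{1/3}\Delta$, and
$$
m\le 32\,k(P,\varepsilon D)/\delta^2\le2\,k(P,\varepsilon\Delta)/\varepsilon^{2/3}.
$$
The running time follows from $\delta^{-6}\le\varepsilon^{-2}$. ∎

**Normalization.** In [1] the optimum is written $k_{\rm opt}(P,\varepsilon)$, and the proof there takes its error to be $\varepsilon\Delta$, as we do. If $\Delta\ge1$, then $k(P,\varepsilon\Delta)\le k(P,\varepsilon)$, so Theorem 1 also holds against the optimum for absolute error $\varepsilon$.

The introduction of [1] states the result for $P$ in the unit ball, with absolute errors throughout. For that form, take $D=2$ in the proof above. This gives error at most $8\varepsilon^{1/3}$ and size at most $2k(P,\varepsilon)/\varepsilon^{2/3}$.

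## 4. Further consequences

Nothing in this section is needed for Theorem 1. We keep the setting of Proposition 3.

**Sparsity and kernels.** A move adds at most one nonzero coefficient to $x_p$. So the final $x_p$, which is within $\delta$ of $p$, is an explicit convex combination of $O(\delta^{-6})=O(\varepsilon^{-2})$ points of $U$. The algorithm accesses the input only through inner products, so, like that of [1], it can be kernelized.

**A faster implementation.** Also store $\langle x_p,z\rangle$ for all $p\in P$ and $z\in U$. Then $\langle p,x_p\rangle$ and $\langle x_p,x_p\rangle$ are weighted sums of at most $m$ stored numbers. An inner iteration, including the update of the numbers stored for $p$, now costs $O(m)$.

When a new point $z$ enters $U$, each $\langle x_p,z\rangle$ is computed in $O(\delta^{-6})$ time, by the sparsity just noted. The running time in Theorem 1 thus becomes $O(nm(d+1/\varepsilon^2))$.

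**The farthest-point algorithm.** Lemma 2 also analyses the algorithm of [1] with exact distances, stopped when the farthest distance is at most $\delta$. The distances at which it inserts points are nonincreasing. Group the insertions according to the intervals $(r-\eta,r]$ of our passes, which cover $(\delta,1]$.

At the start of a group, all of $P$ is within $r$ of the hull. If $y$ is the point of the current hull nearest to the point $p$ being inserted, then $u=(p-y)/|p-y|$ satisfies
$$
\langle u,p-z\rangle\ge|p-y|>r-\eta\qquad\text{for all } z\in U.
$$
So each group has at most $k(P,\delta^3/64)$ points, and this algorithm obeys the size bound of Proposition 3 as well.
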